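\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\kb}{\bar k}

\title{Coefficient objects over finite fields: a gap theorem and a criterion for geometric origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the question of whether $\ell$-adic and $p$-adic coefficient objects on a smooth variety $X$ over a finite field come from geometry. We prove a vanishing theorem for the external powers $E^{\boxtimes n}$ of an irreducible local system $E$ that does not. When $X$ is a surface, it says that the largest degree in which $E^{\boxtimes n}$ has cohomology against a geometric perverse sheaf is exactly $2n$ if $E$ is of geometric origin, and exactly $n$ otherwise. A single class of degree $n+1$, for any one $n$, therefore forces $E$ to come from geometry. We deduce a criterion in terms of character sums, which also applies to overconvergent $F$-isocrystals.
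\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a finite field of characteristic $p$. In \cite{LP}, Lazda and P\'al introduced absolute coefficients for rigid cohomology over $k(\!(t)\!)$, and proved the weight-monodromy conjecture and independence of $\ell$, including $\ell=p$, for smooth curves. Both statements are now known for all smooth and proper varieties over $k(\!(t)\!)$, up to Frobenius semisimplification \cite{LPbook,CL,LZ}. For coefficient objects on smooth varieties over $k$, the corresponding statement is the existence of companions, which is also a theorem \cite{Laf,Dr,Abe,AE,Ked}.

Behind these results lies a single expectation, that coefficient objects come from geometry. Drinfeld made it precise in Question 1.4 of \cite{Dr}: does every irreducible lisse sheaf with determinant of finite order on a smooth variety $X$ occur, up to twist, in the cohomology of a variety over the function field of $X$? Lafforgue \cite{Laf} proved that it does when $X$ is a curve. In higher dimensions, Krishnamoorthy and P\'al \cite{KP} treat sheaves of rank $2$ with cyclotomic determinant and infinite monodromy at infinity. The general question is open, already for surfaces.

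Let $E$ be an irreducible lisse $\Ql$-sheaf on $X_{\kb}$, and let $d=\dim X$. Almost by definition, $E$ is of geometric origin if and only if the top cohomology group $H^d_c(X_{\kb},P\otimes E)$ is non-zero for some geometric perverse sheaf $P$. Our main result is that on the powers of $X$ one may settle for a class far below the top degree $dn$.

\begin{thrm}[\ref{main}, \ref{gap}]
Let $X$ be a smooth connected variety of dimension $d$ over $\kb$, and $E$ an irreducible lisse $\Ql$-sheaf on $X$ which is defined over a finite field. For $n\geq1$, let $c_n(E)$ be the largest $j$ such that
$$H^j_c(X^n,P\otimes E^{\boxtimes n})\neq0$$
for some geometric perverse sheaf $P$ on $X^n$.
\begin{enumerate}
\item If $E$ is of geometric origin, then $c_n(E)=dn$ for all $n$.
\item Otherwise $c_n(E)\leq(d-1)n$ for all $n$, with equality when $d=2$.
\end{enumerate}
\end{thrm}

For an external product $P$, the bound in (2) is the K\"unneth formula. The content of the theorem is that nothing is gained by letting the $n$ variables interact through an arbitrary family of varieties over $X^n$.

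By Deligne's theory of weights, the theorem has a consequence which involves $E$ only through its traces of Frobenius. It therefore also makes sense for $p$-adic coefficients. Write $q$ for the cardinality of $k$, and $k_m$ for its extension of degree $m$.

\begin{thrm}[\ref{sums}, \ref{isoc}]
Let $X_0/k$ be a smooth geometrically connected surface. Let $t$ be the trace function of a geometrically irreducible lisse sheaf or overconvergent $F$-isocrystal on $X_0$ with determinant of finite order. Then either this object is of geometric origin, or the following holds. For every $n$, and every trace function $\phi$ of a geometric complex on $X_0^n$, we have after a finite extension of $k$
$$\Big|\sum_{x\in X_0^n(k_m)}\phi(x)\,t(x_1)\cdots t(x_n)\Big|=O\big(q^{mn/2}\,\|\phi\|_2\big)\qquad(m\to\infty).$$
\end{thrm}

The Cauchy--Schwarz inequality only gives $q^{mn}\|\phi\|_2$. We also show that $E$ is of geometric origin as soon as $E^{\boxtimes n}$ can be obtained, by a pure geometric integral transform, from a pure local system on a projective variety of dimension less than $n$ (Corollary \ref{compress}). The latter local system is not assumed to be geometric.

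We should say plainly that these results fall short of answering Drinfeld's question. They are criteria, and we do not know how to verify them for any local system whose geometric origin was previously in doubt. If the question has a positive answer, then the second alternative in each theorem never occurs. We also make no progress on the weight-monodromy conjecture in mixed characteristic, or on independence of $\ell$ for general open varieties.

The principle that relations between the external powers of $E$ should force geometric origin is not ours. On curves it underlies the shtukas of Drinfeld and Lafforgue, and F{\ae}rgeman \cite{Fae} uses motivic Hecke eigensheaves in the same way. Kontsevich \cite{Kon} proposed multiplication kernels as a Langlands correspondence in higher dimensions; see also \cite{KO}. These approaches rest on an exact eigenvalue equation, whereas our criterion asks only for one cohomology class. Our proof estimates perverse amplitude one curve at a time, a standard device (see \S4.2 of \cite{BBD}, and compare \cite{Gai}). What we add is a specialisation argument, which uses Lafforgue's theorem to save one degree for each independent parameter.

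\section{Geometric sheaves}

Fix a prime $\ell\neq p$. A variety will be a separated scheme of finite type over $\kb$, a sheaf will be a constructible $\Ql$-sheaf, and a complex will be an object of $D^b_c$. We omit Tate twists. Objects over finite fields carry a subscript $0$, which is dropped after base change to $\kb$. For a point $y$ of a variety, $\delta(y)$ denotes the dimension of its closure. The absolute Galois group of a field $F$ is $G_F$.

\subsection{Definitions and stability properties}

The material in this subsection is well known; compare 6.2.4 of \cite{BBD}. We include proofs because we use a pointwise definition.

\begin{defn}
Let $F$ be a finitely generated extension of $\kb$. A $\Ql$-representation of $G_F$ is \emph{geometric} if each of its irreducible constituents is a constituent of some $H^i_c(Z_{\bar F},\Ql)$, with $Z$ separated and of finite type over $F$.

A sheaf is geometric at a point $y$ if its stalk is a geometric representation of $G_{\kappa(y)}$, and is \emph{geometric} if it is so at every point. A complex is geometric if its cohomology sheaves are. A lisse sheaf on a smooth connected variety is \emph{of geometric origin} if it is geometric at the generic point.
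\end{defn}

\begin{lem}\label{reps}
\begin{enumerate}
\item An irreducible geometric representation $V$ of $G_F$ is a direct summand of some $H^i(Z\otimes_F\bar F,\Ql)$, with $Z$ smooth and projective over a finite extension of $F$.
\item Geometric representations are stable under subquotients, extensions, tensor products, duals, restriction, and induction from finite extensions. A representation which becomes geometric over a finite extension is geometric.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $V$ occurs in $H^*_c(Z_{\bar F})$, and argue by induction on $\dim Z$. By excision and the induction hypothesis, we may assume that $Z$ is integral, and we may shrink it.

By Theorem 4.1 and Remark 4.2 of \cite{dJ}, we may then assume that there is a finite flat cover $Z'\to Z$, with $Z'$ open and dense in a scheme $\bar Z'$ which is smooth and projective over a finite extension of $F$. The trace map shows that $V$ occurs in $H^*_c(Z'_{\bar F})$. It therefore occurs either in the cohomology of $\bar Z'\setminus Z'$, where induction applies, or in that of $\bar Z'$.

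The cohomology groups of $\bar Z'$ are generic stalks of pure lisse sheaves on a normal variety defined over a finite field. Hence they are semisimple $G_F$-modules, by 3.4.1 of \cite{WeilII}.

(2) Subquotients and extensions are clear. For tensor products use the K\"unneth formula, for duals use (1) and Poincar\'e duality, and for restriction use base change. Induction is exact, and corresponds to viewing a scheme over a finite extension as a scheme over $F$. For the last claim, note that a representation embeds in the induction of its restriction.
\end{proof}

\begin{lem}\label{stable}
A sheaf on an irreducible variety which is geometric at the generic point is geometric on a dense open subset. Geometric complexes are stable under $f^*$, $\otimes$ and $\mathbf Rf_!$.
\end{lem}

\begin{proof}
Every sheaf of the form $R^ig_!\Ql$ is geometric, by proper base change. The first claim follows by spreading out. The claims for $f^*$ and $\otimes$ follow from Lemma \ref{reps}(2).

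For $\mathbf Rf_!$ it suffices to treat a single sheaf $M$. By excision and Noetherian induction, we may replace the source of $f$ by any non-empty open subset $U$. We may thus assume that $U$ is smooth and connected and that $M$ is lisse, and then that $M$ is irreducible.

Shrinking $U$ further, Lemma \ref{reps}(1) lets us assume that $M$ is a direct summand of $R^ig_*\Ql$, where $g$ is a smooth projective morphism followed by a finite one. By hard Lefschetz, $\mathbf Rg_*\Ql$ is the direct sum of its shifted cohomology sheaves. Hence $R^jf_!M$ is a direct summand of $R^{i+j}(fg)_!\Ql$.
\end{proof}

\subsection{Restriction to curves}

\begin{defn}
A sheaf is \emph{geometric on curves} if it is geometric at every point $y$ with $\delta(y)\leq1$.
\end{defn}

The condition is empty at closed points. The restriction of such a sheaf to a curve is therefore geometric.

The only deep arithmetic input we need is the following theorem of Lafforgue \cite{Laf}, in the form recorded in \S1.3 of \cite{Dr}. If $E_0$ is an irreducible lisse sheaf with determinant of finite order on a smooth curve over a finite field, then a Tate twist of its generic stalk is a subquotient of the cohomology of a variety over the function field. By \cite{dJ} and duality, it does not matter here whether one uses compact supports.

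\begin{cor}\label{laff}
A lisse sheaf which is defined over a finite field is geometric on curves.
\end{cor}

\begin{proof}
A point with $\delta(y)=1$ is the generic point of a smooth curve defined over a finite field. By 1.3.4 of \cite{WeilII}, each irreducible constituent of the restriction to that curve is a constant twist of a sheaf with determinant of finite order. Constant twists disappear over $\kb$.
\end{proof}

\section{The vanishing theorem}

\subsection{Amplitude}

For a complex $K$ on a scheme of finite type over an algebraically closed field, put
$$a(K)=\max_j\big(j+\dim\operatorname{supp}\mathcal H^j(K)\big).$$
Thus $a(K)\leq0$ when $K$ is perverse. This number does not increase when $K$ is tensored with a sheaf, or restricted to a locally closed subscheme.

\begin{lem}\label{amp}
Let $\rho:Y'\to Y$ be a morphism whose fibres have dimension at most $1$. Then $a(\mathbf R\rho_!K)\leq a(K)+1$. If $R^2\rho_!\mathcal H^j(K)=0$ for all $j$, then $a(\mathbf R\rho_!K)\leq a(K)$.
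\end{lem}

\begin{proof}
Let $M$ be a sheaf supported on a closed subset $Z$ of dimension $m$. Then $R^b\rho_!M=0$ for $b>2$, and $R^0\rho_!M$ is supported in dimension at most $m$. The sheaves $R^1\rho_!M$ and $R^2\rho_!M$ are supported on the locus where the fibre of $Z$ has dimension $1$, and this locus has dimension at most $m-1$. Now use the spectral sequence $R^b\rho_!\mathcal H^j(K)\Rightarrow R^{b+j}\rho_!K$.
\end{proof}

\begin{lem}\label{base}
Let $B$ be a variety.
\begin{enumerate}
\item If $K$ is a complex on a variety $X$ over $B$, and $\bar b$ is a geometric point over $b\in B$, then $a(K|_{X_{\bar b}})\leq a(K)-\delta(b)$.
\item Let $L$ be a complex on $B$ such that $j+2\delta(b)\leq N$ whenever $\mathcal H^j(L)_{\bar b}\neq0$. Then $H^j_c(B,L)=0$ for $j>N$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\dim Z_{\bar b}+\delta(b)\leq\dim Z$ for every closed subset $Z\subset X$. For (2), a sheaf supported in dimension $m$ has no compactly supported cohomology above degree $2m$.
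\end{proof}

\subsection{Fibrations in curves}

By a \emph{curve fibration} we mean a smooth surjective morphism $\pi:X\to B$ of smooth connected varieties whose geometric fibres are connected curves. Every smooth connected variety of positive dimension has a dense open subset admitting one, by XI, 3.3 of \cite{SGA4}.

\begin{defn}
A lisse sheaf $E$ on $X$ is \emph{non-geometric along $\pi$} if the following holds. For every irreducible variety $T$ dominating $B$, and every geometric sheaf $M$ on $X\times_BT$, the sheaf $R^2\pi_{T!}(M\otimes E)$ vanishes at the generic point of $T$.
\end{defn}

\begin{lem}\label{descend}
Let $\pi:X\to B$ be a curve fibration, and $E$ an irreducible lisse sheaf on $X$ which is geometric on curves. Then at least one of the following holds.
\begin{enumerate}
\item $E$ is non-geometric along $\pi$.
\item After shrinking $X$ and $B$, the sheaf $E$ is a direct summand of $M\otimes\pi^*E'$. Here $M$ is lisse and geometric, and $E'$ is an irreducible lisse sheaf on $B$ which is geometric on curves.
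\end{enumerate}
In the second case, if $E'$ is of geometric origin then so is $E$.
\end{lem}

\begin{proof}
Write $F=\kb(B)$ and $L=\kb(X)$, so that we have an exact sequence
$$1\to\Delta\to G_L\to G_F\to1.$$
Suppose that (1) fails for some $T$ and some geometric sheaf on $X\times_BT$. The corresponding $R^2\pi_{T!}$ is non-zero at every point of a dense open subset $T^\circ\subset T$. Choose a closed point of the generic fibre of $T^\circ\to B$, with residue field $F'$ finite over $F$.

On a smooth connected curve, $H^2_c$ is given by the coinvariants of the generic stalk. We therefore obtain a geometric representation $M_1$ of $G_{LF'}$ with $(M_1\otimes E)_\Delta\neq0$. The induction of $M_1$ to $G_L$ has the same two properties. Since coinvariants are right exact, so does one of its irreducible constituents $M_2$.

Let $E'$ be an irreducible quotient of the $G_F$-module $(M_2\otimes E)_\Delta$, and put $M=M_2^\vee$. The surjection $M_2\otimes E\to E'$ gives a non-zero map $E\to M\otimes E'$. The target is a tensor product of irreducible representations in characteristic $0$, hence is semisimple. So $E$ is a direct summand of it.

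Now shrink $X$ and $B$, keeping $\pi$ surjective, so that $M$, $M_2$ and $E'$ are lisse sheaves and the first two are geometric. Let $b\in B$ satisfy $\delta(b)\leq1$, and let $x$ be a closed point of the fibre over $b$. Then $\kappa(x)$ is finite over $\kappa(b)$, and the restriction of $E'_{\bar b}$ to $G_{\kappa(x)}$ is a quotient of the geometric representation $(M_2\otimes E)_{\bar x}$. By Lemma \ref{reps}(2), $E'$ is geometric at $b$. The last assertion follows from the same lemma.
\end{proof}

\subsection{Proof of the vanishing theorem}

The main step is the following.

\begin{prop}\label{key}
For $1\leq i\leq n$, let $\pi_i:X_i\to B_i$ be a curve fibration. Let $E_i$ be a lisse sheaf on $X_i$ which is geometric on curves and non-geometric along $\pi_i$. Let $A$ be any sheaf on any variety $Y$, and let $K$ be a geometric complex on $X=Y\times X_1\times\cdots\times X_n$. Then
$$H^j_c\big(X,K\otimes(A\boxtimes E_1\boxtimes\cdots\boxtimes E_n)\big)=0\quad\text{for}\quad j>a(K)+\dim Y+\sum_i\dim B_i.$$
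\end{prop}

\begin{proof}
For $0\leq i\leq n$, put
$$B_{\leq i}=Y\times B_1\times\cdots\times B_i,\qquad Y_i=B_{\leq i}\times X_{i+1}\times\cdots\times X_n.$$
Thus $Y_0=X$, and we write $B$ for $Y_n=B_{\leq n}$. Let $\rho_i:Y_{i-1}\to Y_i$ be the morphism induced by $\pi_i$, and define
$$K_0=K,\qquad K_i=\mathbf R\rho_{i!}(K_{i-1}\otimes E_i).$$
By the projection formula, the group in the statement is $H^j_c(B,K_n\otimes A)$. The complexes $K_i$ need not be geometric for $i>0$.

Fix a point $b\in B$, let $b_{\leq i}$ be its image in $B_{\leq i}$, and put
$$t_i=\delta(b_{\leq i})-\delta(b_{\leq i-1})\leq\dim B_i\qquad(1\leq i\leq n).$$

\medskip
\noindent\emph{Claim.} If $t_i=\dim B_i$, then for all $j$ the sheaf
$$N=R^2\rho_{i!}\big(\mathcal H^j(K_{i-1})\otimes E_i\big)$$
vanishes at every point $y\in Y_i$ lying over $b$.
\medskip

Suppose that $N_{\bar y}\neq0$. Choose a dense open subset $T^\circ$ of the closure of $y$, at every point of which $N$ is non-zero.

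Let $S$ be the closure of $b_{\leq i-1}$. The variety $S\times B_i$ is irreducible and contains $b_{\leq i}$. Its dimension is $\delta(b_{\leq i})$, because $t_i=\dim B_i$. So $b_{\leq i}$ is its generic point. The image of $T^\circ$ in $B_{\leq i}$ is constructible and contains this point, hence contains a dense open subset $W\subset S\times B_i$.

Choose a closed point $c=(c_0,\dots,c_{i-1})$ of $S$ such that $W$ meets $\{c\}\times B_i$. The fibre of $T^\circ$ over $c$ then has an irreducible component $T$ which dominates $B_i$.

By proper base change, the restriction of $K_{i-1}$ to $\{c\}\times X_i\times\cdots\times X_n$ is obtained as follows. One restricts $K$ to
$$\{c_0\}\times\pi_1^{-1}(c_1)\times\cdots\times\pi_{i-1}^{-1}(c_{i-1})\times X_i\times\cdots\times X_n,$$
tensors with $E_1,\dots,E_{i-1}$, and pushes forward with compact supports. Each $\pi_h^{-1}(c_h)$ is a curve over $\kb$, so the restriction of $E_h$ to it is geometric. By Lemma \ref{stable}, this restriction of $K_{i-1}$ is geometric.

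In particular, the restriction $M$ of $\mathcal H^j(K_{i-1})$ to $\rho_i^{-1}(T)=X_i\times_{B_i}T$ is geometric. But $R^2\pi_{T!}(M\otimes E_i)=N|_T$ is non-zero at the generic point of $T$. This contradicts the assumption that $E_i$ is non-geometric along $\pi_i$, and proves the claim.

We now restrict everything to the geometric fibres over $b$, writing $K_{i,\bar b}$ for the restriction of $K_i$. By proper base change, Lemma \ref{amp} and the claim, we have
$$a(K_{i,\bar b})\leq a(K_{i-1,\bar b})+\begin{cases}0&\text{if }t_i=\dim B_i,\\1&\text{otherwise.}\end{cases}$$
In either case the increment is at most $\dim B_i-t_i$. Since $\delta(b)\leq\dim Y+\sum_it_i$, Lemma \ref{base}(1) gives
$$a(K_{n,\bar b})\leq a(K)-\delta(b)+\sum_i(\dim B_i-t_i)\leq a(K)+\dim B-2\delta(b).$$
The complex $K_{n,\bar b}$ is just the stalk of $K_n$ at $\bar b$. As $b$ was arbitrary, Lemma \ref{base}(2) applies to $K_n\otimes A$ with $N=a(K)+\dim B$.
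\end{proof}

We can now remove the fibrations from the statement.

\begin{theo}\label{main}
For $1\leq i\leq n$, let $X_i$ be a smooth connected variety. Let $E_i$ be an irreducible lisse sheaf on $X_i$ which is geometric on curves but is not of geometric origin. Let $A$ be any sheaf on any variety $Y$, and let $K$ be a geometric complex on $X=Y\times X_1\times\cdots\times X_n$. Then
$$H^j_c\big(X,K\otimes(A\boxtimes E_1\boxtimes\cdots\boxtimes E_n)\big)=0\quad\text{for}\quad j>a(K)+\dim Y+\sum_i(\dim X_i-1).$$
\end{theo}

\begin{proof}
We prove the same bound in a more general situation, where some of the factors $(X_i,E_i)$ are as in Proposition \ref{key} and the others are as in the theorem. Call the former \emph{fibred}. We argue by induction on the sum of the dimensions of the factors that are not fibred. These all have dimension at least $2$. If there are none, the statement is Proposition \ref{key}.

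Suppose then that $(X_1,E_1)$ is not fibred, and put $d=\dim X_1$. By Lemma \ref{descend}, there are a dense open subset $U\subset X_1$ and a curve fibration $\pi:U\to B$ for which one of the two alternatives holds without further shrinking. Let $Z=X_1\setminus U$. By excision, it suffices to prove the bound with $X_1$ replaced by $Z$ and by $U$.

For $Z$, replace $(Y,A)$ by $(Y\times Z,A\boxtimes E_1|_Z)$ and delete the first factor. Since $\dim Z\leq d-1$, the induction hypothesis gives the bound.

For $U$, suppose first that $E_1$ is non-geometric along $\pi$. Then $(U,E_1)$ is a fibred factor, and the induction hypothesis applies again.

Otherwise $E_1|_U$ is a direct summand of $M\otimes\pi^*E'$, where $E'$ is irreducible, geometric on curves and not of geometric origin. Put
$$K'=\mathbf R\pi_!(K\otimes M),$$
a complex on $Y\times B\times X_2\times\cdots\times X_n$. It is geometric by Lemma \ref{stable}, and $a(K')\leq a(K)+1$ by Lemma \ref{amp}. By the projection formula, our cohomology group is a direct summand of
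$$H^j_c\big(Y\times B\times X_2\times\cdots\times X_n,\;K'\otimes(A\boxtimes E'\boxtimes E_2\boxtimes\cdots\boxtimes E_n)\big).$$
Since $a(K')+(\dim B-1)\leq a(K)+(d-1)$, the induction hypothesis completes the proof.
\end{proof}

\section{Criteria for geometric origin}

Throughout this section $X$ is a smooth connected variety of dimension $d$, and $E$ is an irreducible lisse sheaf on $X$ which is defined over a finite field. By Corollary \ref{laff}, both $E$ and $E^\vee$ are geometric on curves. By Lemma \ref{reps}, one is of geometric origin if and only if the other is.

\subsection{Cohomological criteria}

Recall the numbers $c_n(E)$ from the introduction.

\begin{theo}\label{gap}
If $E$ is of geometric origin, then $c_n(E)=dn$ for all $n$. Otherwise $c_n(E)\leq(d-1)n$ for all $n$. In the latter case equality holds if $E$ is geometric at the generic point of some divisor, and in particular if $d=2$.
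\end{theo}

\begin{proof}
The support condition for perverse sheaves gives $c_n(E)\leq dn$. The second upper bound is Theorem \ref{main}, with $Y$ a point.

For the lower bounds, suppose that $E$ is geometric at a point $z$ with $\delta(z)=e$. By Lemma \ref{stable}, the closure of $z$ has a smooth affine dense open subset $Z$ on which $E^\vee$ is geometric. Let $P$ be the extension by zero of $(E^\vee|_Z)^{\boxtimes n}[en]$ from $Z^n$ to $X^n$. It is geometric, and it is perverse because $Z^n\to X^n$ is an affine immersion. Finally,
$$H^{en}_c(X^n,P\otimes E^{\boxtimes n})=H^{2e}_c(Z,E^\vee\otimes E)^{\otimes n}\neq0.$$
Now take $e=d$ or $e=d-1$. When $d=2$, the latter choice is always possible by Corollary \ref{laff}.
\end{proof}

\begin{rem}
On a surface there is a second source of classes lying exactly on the bound of Theorem \ref{main}. Let $\Gamma\subset X\times X$ be the diagonal, or the graph of a power of Frobenius preserving $E$. Then $E\boxtimes E^\vee$ has a trivial quotient on $\Gamma$, which gives a class of degree $2$ against the perverse sheaf $(\Ql)_\Gamma[2]$. Drinfeld's question for surfaces is thus equivalent to improving on these evident constructions by one degree, for one value of $n$.
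\end{rem}

The auxiliary factor $(Y,A)$ in Theorem \ref{main} gives the next criterion. We call an object pure if it is the base change of a pure object over a finite field.

\begin{cor}\label{compress}
Let $Y$ be a projective variety, $A$ a pure lisse sheaf on $Y$, and $P$ a pure geometric perverse sheaf on $Y\times X^n$. Let $f:Y\times X^n\to X^n$ be the projection. Suppose that $E^{\boxtimes n}$ is a constituent of the generic stalk of some $R^jf_*(P\otimes A)$. If $\dim Y<n$, then $E$ is of geometric origin.
\end{cor}

\begin{proof}
The complex $P\otimes A$ is perverse and pure. By the decomposition theorem (5.3.8 and 5.4.5 of \cite{BBD}), $E^{\boxtimes n}[dn-b]$ is a direct summand of $\mathbf Rf_*(P\otimes A)$ for some $b$. By relative hard Lefschetz (5.4.10 of \emph{loc.\ cit.}), we may take $b\geq0$. Hence
$$H^{dn+b}_c\big(Y\times X^n,P\otimes(A\boxtimes(E^\vee)^{\boxtimes n})\big)\neq0.$$
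If $E^\vee$ were not of geometric origin, Theorem \ref{main} would give $dn\leq\dim Y+(d-1)n$. This contradicts $\dim Y<n$.
\end{proof}

\subsection{Character sums}

Fix an isomorphism $\Ql\cong\mathbb C$. Suppose that $(X,E)$ comes from $(X_0,E_0)$ over $k$, and that $\det E_0$ has finite order. Then $E_0$ is pure of weight $0$, by \cite{Laf} and Th\'eor\`eme 1.6 of \cite{Del}. Write $t$ for its trace function. For a function $\phi$ on $X_0^n(k_m)$, put
$$\|\phi\|_2^2=\sum_x|\phi(x)|^2,\qquad S_m(\phi)=\sum_x\phi(x)\,t(x_1)\cdots t(x_n).$$

\begin{lem}\label{ic}
Let $L$ be an irreducible lisse sheaf of geometric origin on a smooth connected locally closed subvariety $U$ of a variety. Then $\mathrm{IC}(L)$ is geometric, and has a pure model of weight $0$ over some finite field.
\end{lem}

\begin{proof}
By Lemma \ref{reps}(1), after shrinking $U$ the sheaf $L$ is a direct summand of $R^ig_*\Ql$, where $g:Z\to U$ is projective and $Z$ is smooth and connected. Compactify $Z$ over the closure $\bar U$, and apply \cite{dJ}. This gives a projective morphism $\bar g:\bar Z\to\bar U$ with $\bar Z$ smooth, whose restriction over $U$ factors through an alteration of $Z$.

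By the trace map, $L$ is a direct summand of $R^i\bar g_*\Ql|_U$. By the decomposition theorem, $\mathrm{IC}(L)$ is a direct summand of a perverse cohomology sheaf $Q$ of $\mathbf R\bar g_*\Ql$, and a shift of it is a direct summand of $\mathbf R\bar g_*\Ql$. It is therefore geometric.

The perverse sheaf $Q$ is pure. After a finite extension of the ground field, Frobenius fixes the isomorphism class of $\mathrm{IC}(L)$. An eigenvector in the multiplicity space then gives a pure model, which we twist to weight $0$.
\end{proof}

\begin{theo}\label{sums}
The following are equivalent.
\begin{enumerate}
\item $E$ is not of geometric origin.
\item For every $n\geq1$, and every complex $K_0$ on $X_0^n$ with $K$ geometric, the trace function $\phi$ of $K_0$ satisfies
$$|S_m(\phi)|=O\big(q^{m(d-1)n/2}\,\|\phi\|_2\big)\qquad(m\to\infty)$$
after a finite extension of $k$.
\end{enumerate}
\end{theo}

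\begin{proof}
Assume (1). We first express the class of $K_0$ in the Grothendieck group in terms of geometric intersection complexes. On a smooth dense open subset of the support, the cohomology sheaves of $K_0$ are lisse. Subtract the intersection complexes of their irreducible constituents, with the appropriate signs. By Lemma \ref{ic}, what remains is a combination of geometric sheaves with smaller support, and we repeat.

After a finite extension of $k$, we thus obtain perverse sheaves $P_{1,0},\dots,P_{r,0}$ with the following properties. They are pure of weight $0$. Over $\kb$ they are simple, geometric and pairwise non-isomorphic. Finally, for each $m$ we have $\phi=\sum_sc_{s,m}\phi_s$, where $\phi_s$ is the trace function of $P_{s,0}$ and $c_{s,m}\in\mathbb C$.

By the orthogonality theorem (1.7.2 of \cite{Katz}), the Gram matrix of the $\phi_s$ tends to the identity as $m\to\infty$. Hence $c_{s,m}=O(\|\phi\|_2)$.

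By \cite{WeilII}, the group $H^j_c(X^n,P_s\otimes E^{\boxtimes n})$ has weights at most $j$. By Theorem \ref{main}, it vanishes for $j>(d-1)n$. The trace formula now gives $S_m(\phi_s)=O(q^{m(d-1)n/2})$, and (2) follows.

Conversely, suppose that $E$ is of geometric origin. Take $n=1$, and let $K_0$ be the extension by zero of $E_0^\vee$ from a dense open subset on which $E^\vee$ is geometric. Then $S_m(\phi)=\|\phi\|_2^2\sim q^{md}$, so (2) fails.
\end{proof}

In particular, $\phi$ may be any integral linear combination of the functions $x\mapsto\#Z_x(k_m)$, for varieties $Z_0$ over $X_0^n$.

\subsection{Overconvergent $F$-isocrystals}

Let $\mathcal E$ be a geometrically irreducible overconvergent $F$-isocrystal on $X_0$, with coefficients in $\overline{\mathbb Q}_p$ and determinant of finite order. Fix an isomorphism $\overline{\mathbb Q}_p\cong\Ql$. By \cite{AE} or \cite{Ked}, there is a geometrically irreducible lisse sheaf $E_0$ on $X_0$ with the same characteristic polynomials of Frobenius, called the companion of $\mathcal E$. We say that $\mathcal E$ is of geometric origin if $E$ is.

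\begin{cor}\label{isoc}
The $F$-isocrystal $\mathcal E$ is of geometric origin if and only if the estimate of Theorem \ref{sums}(2) fails for its trace function.

In that case, after a finite extension of $k$, there exist a dense open subset $U_0\subset X_0$, a projective morphism $Z_0\to U_0$ whose reduced closed fibres are smooth, an integer $i$ and a constant $c\neq0$ with the following property. For every closed point $x\in U_0$, the eigenvalues of Frobenius on $\mathcal E_x$, multiplied by $c^{\deg x}$, occur in the $i$th crystalline cohomology group of the reduced fibre over $x$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{sums} for the companion. For the second, Lemma \ref{reps}(1) shows that $E$ is generically a direct summand of $R^ig_*\Ql$, where $g$ is a smooth projective morphism followed by a finite one. Extend $k$ so that $g$ is defined over it. An eigenvector of Frobenius in $\operatorname{Hom}(E,R^ig_*\Ql)$ then embeds a constant twist of $E_0$ in $R^ig_{0*}\Ql$. We conclude by the theorem of Katz and Messing \cite{KM}, that the $\ell$-adic and crystalline cohomology groups of a smooth projective variety over a finite field have the same characteristic polynomials of Frobenius.
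\end{proof}

\end{document}
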